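\documentclass[12pt]{article}

\usepackage{geometry}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title{Closed Trails and 4-Flows with Few 3-Edge-Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a 3-edge-connected graph with at most $k$ edge-cuts of size three either has a spanning closed trail or contracts to a graph on $O(k\log k)$ vertices which has none. The same holds for nowhere-zero 4-flows. Hypohamiltonian snarks show that both bounds are best possible up to the logarithmic factor.
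\end{abstract}

\tableofcontents

\section{Introduction}

Our graphs are finite and loopless, but they may have parallel edges. When we contract edges, we discard the resulting loops and keep all parallel edges. Logarithms are taken to base~2. A graph is \emph{even} if all of its degrees are even. It is \emph{supereulerian} if it has a connected spanning even subgraph, or equivalently a spanning closed trail. A graph has a \emph{nowhere-zero 4-flow} if and only if it is the union of two even subgraphs, and every supereulerian graph has such a flow. The basic sufficient condition for both properties is due to Jaeger~\cite{JaegerFlows,JaegerTrail}.

\begin{theorem}[Jaeger]\label{jaeger}
Every 4-edge-connected graph is supereulerian, and hence has a nowhere-zero 4-flow.
\end{theorem}

The Petersen graph shows that 3-edge-connectivity is not enough. Catlin and Lai studied how much of Jaeger's theorem survives when a limited number of 3-edge-cuts is allowed, and obtained the following.

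\begin{theorem}[Catlin and Lai~\cite{CatlinLai}; Catlin~\cite{CatlinFlow}]\label{known}
Let $G$ be a 3-edge-connected graph which cannot be contracted to the Petersen graph. If $G$ has at most $10$ edge-cuts of size three, then it is supereulerian. If it has at most $13$, then it has a nowhere-zero 4-flow.
\end{theorem}

Both properties are preserved by contraction, so the general problem is to understand the contraction-minimal obstructions with at most $k$ edge-cuts of size three. Such an obstruction has at most $k$ vertices of degree three. However, the usual spanning tree arguments place no limit on its number of vertices of degree four. We know of no published bound on its order for general $k$. Our main theorem gives a nearly linear one.

\begin{theorem}\label{main1}
Let $k\ge 1$ and let $G$ be a 3-edge-connected graph with at most $k$ edge-cuts of size three.
\begin{enumerate}
\item If $G$ is not supereulerian, then it contracts to a graph on at most $27k\log(9k)$ vertices which is not supereulerian.
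\item If $G$ has no nowhere-zero 4-flow, then it contracts to a graph on at most $27k\log(9k)$ vertices which has no nowhere-zero 4-flow.
\end{enumerate}
\end{theorem}

In particular, Theorem~\ref{known} has an analogue for every $k$, with a finite list of graphs in place of the Petersen graph.

The bound cannot be lowered below $k$. For all large even $k$, M\'a\v{c}ajov\'a and \v{S}koviera~\cite{MS} constructed a cyclically 5-edge-connected hypohamiltonian snark $G$ on $k$ vertices. This graph has exactly $k$ edge-cuts of size three and has no nowhere-zero 4-flow. On the other hand, for every edge $uv$, a Hamilton cycle of $G-u$ gives a spanning closed trail of $G/uv$. So $G$ is a minimal obstruction to both properties. We have not been able to close the logarithmic gap between these bounds.

Call a connected bridgeless graph \emph{4-flow-critical} if it has no nowhere-zero 4-flow, but the contraction of any edge produces a graph which has one.

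\begin{corollary}\label{critical}
Every 4-flow-critical graph on $n$ vertices has at least $n/(27\log(9n))$ vertices of degree three. If its maximum degree is at most four, then it has at most $2n-n/(54\log(9n))$ edges.
\end{corollary}

Dvo\v{r}\'ak and Mohar~\cite{DM} raised the question of how dense a 4-flow-critical graph can be. The results of Catlin~\cite{Catlin88} and of Catlin, Han and Lai~\cite{CHL} give upper bounds of the form $2n-O(1)$. The corollary improves these for maximum degree four, although it does not answer the question in general.

We will deduce these statements from a theorem about Catlin's reduction method~\cite{Catlin88}. A graph $G$ is \emph{collapsible} if for every $T\subseteq V(G)$ of even size, there is a connected spanning subgraph of $G$ whose set of odd-degree vertices is $T$. A graph is \emph{reduced} if it has no collapsible subgraph with more than one vertex. We measure how far $G$ is from having minimum degree four by
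\[ D(G)=\sum_{v\in V(G)}\max\{0,\,4-\deg(v)\}. \]

\begin{theorem}\label{main2}
If $G$ is a reduced graph with at least two vertices and $D=D(G)$, then $D\ge 6$ and
\[ |V(G)|\le 27D\log(9D). \]
\end{theorem}

No connectivity is assumed here. For comparison, the standard way to find a collapsible subgraph is to find a subgraph with two edge-disjoint spanning trees, and it takes $2n-2$ edges to force one. Theorem~\ref{main2} shows that for graphs of maximum degree four, $2n-\Omega(n/\log n)$ edges already force a collapsible subgraph.

\section{Trail and Flow Obstructions}

Here we derive Theorem~\ref{main1} and Corollary~\ref{critical} from Theorem~\ref{main2}. We need a well-known property of collapsible subgraphs which goes back to Catlin, and we include its short proof.

\begin{lemma}\label{lift}
Let $C$ be a collapsible subgraph of $G$. If $G/C$ is supereulerian, then so is $G$. If $G/C$ has a nowhere-zero 4-flow, then so does $G$.
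\end{lemma}

\begin{proof}
Adding edges preserves collapsibility, so we may assume that $C$ is induced. Let $F_1$ be an even subgraph of $G/C$. Viewed in $G$, its odd-degree vertices form a subset $T$ of $V(C)$ of even size. Choose a connected spanning subgraph $S$ of $C$ whose set of odd-degree vertices is $T$. Then $F_1\cup S$ is even, and it is connected and spanning if $F_1$ was. This proves the first claim.

For the second, suppose that $G/C=F_1\cup F_2$ with $F_1,F_2$ even, and extend $F_1$ as above. Add $E(C)\setminus E(S)$ to $F_2$. The resulting odd-degree vertices lie in the connected graph $S$, so adding a suitable subset of $E(S)$ makes all degrees even. The two extended subgraphs cover $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
Contract collapsible subgraphs of $G$ until a reduced graph $G'$ remains. By Lemma~\ref{lift}, the property in question still fails for $G'$. We may assume that $G'$ has at least three vertices. It is 3-edge-connected, and distinct vertices of degree three in $G'$ give distinct 3-edge-cuts of $G$. Thus $D(G')\le k$, and Theorem~\ref{main2} applies.
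\end{proof}

\begin{proof}[Proof of Corollary~\ref{critical}]
A 4-flow-critical graph $G$ is reduced by Lemma~\ref{lift}. In particular it is simple. It has no vertex of degree two, since a nowhere-zero 4-flow of the graph obtained by contracting one edge at such a vertex would extend to $G$. Hence $D=D(G)$ is the number of vertices of degree three, and Theorem~\ref{main2} gives $n\le 27D\log(9n)$. If the maximum degree is at most four, then $|E(G)|=2n-D/2$.
\end{proof}

\section{Blocks and Certificates}

Our reductions will replace certain vertices by hyperedges on their neighbours. Collapsibility itself is too weak to be carried through such a step, so in this section we introduce a stronger algebraic property and establish three ways of obtaining it.

\subsection{Hypergraphs}

A \emph{hypergraph} $H$ consists of a nonempty finite vertex set $V$ and a multiset of subsets of $V$, called \emph{blocks}. Unless we say otherwise, each block has size two or three, and we call it an \emph{edge} or a \emph{triple} accordingly. Some vertices are designated as \emph{fresh}, and a fresh vertex must not lie in a triple.

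For a nonempty set $Y\subseteq V$, the \emph{deficiency} of $Y$ is
\[ \rho_H(Y)=2(|Y|-1)-\sum_{B}\max\{0,\,|B\cap Y|-1\}, \]
where the sum is over all blocks. We write $\rho(H)=\rho_H(V)$, and we drop the subscript when it is clear. Singletons have deficiency zero.

The \emph{restriction} $H[Y]$ has vertex set $Y$ and has a block $B\cap Y$ for each block $B$ with $|B\cap Y|\ge2$. Its fresh vertices are the fresh vertices of $H$ in $Y$. If $\mathcal P$ is a partition of $V$, then $H/\mathcal P$ is obtained by identifying each class to a vertex and discarding the blocks which shrink to a single vertex. A class is fresh if all of its members are. We write $H/Y$ when every class other than $Y$ is a singleton. Counting one block at a time gives
\begin{equation}\label{additive}
\rho(H/\mathcal P)=\rho(H)-\sum_{Y\in\mathcal P}\rho_H(Y).
\end{equation}

\subsection{Certificates}

We record degree parities in a group algebra of characteristic two, as in Koutis~\cite{Koutis}, and we detect connectivity by a determinant, as in Bodlaender, Cygan, Kratsch and Nederlof~\cite{BCKN}.

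Fix an infinite field $K$ of characteristic two. We work in the commutative algebra with generators $x_v,g_v$ for $v\in V$ and relations $x_v^2=0$ and $g_v^2=1$, with coefficients in a polynomial ring over $K$. For $u,v\in V$ define
\[ x_{uv}=x_u+x_v,\qquad y_{uv}=1+g_ug_v,\qquad L(uv,t)=x_{uv}+t\,y_{uv}. \]
Each of these elements has square zero. Given a nonempty set $Y\subseteq V$, take any tree $R$ with vertex set $Y$ and put
\[ \tau_Y=\prod_{uv\in E(R)}x_{uv}y_{uv}. \]
Expanding the product shows that
\begin{equation}\label{tau}
\tau_Y=\Bigl(\sum_{r\in Y}\ \prod_{u\in Y\setminus\{r\}}x_u\Bigr)
\Bigl(\sum_{\substack{T\subseteq Y\\ |T|\text{ even}}}\ \prod_{u\in T}g_u\Bigr),
\end{equation}
so $\tau_Y$ does not depend on $R$. By choosing $R$ to contain $uv$, we see that $\tau_Yx_{uv}=\tau_Yy_{uv}=0$ for all $u,v\in Y$. Thus, in any expression which is multiplied by $\tau_Y$, we may identify the vertices of $Y$ with one another.

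\begin{definition}\label{certificate}
For each block $B$ of $H$, choose a forest with vertex set $B$. The edges of these forests are called \emph{links}. Assign a parameter $t_e$ to each link $e$ as follows. Some of the links which have a fresh end are \emph{pinned}, and receive elements of $K$. All other links receive distinct indeterminates. These choices form a \emph{certificate} if
\begin{enumerate}
\item $\prod_e L(e,t_e)=c\,\tau_V$ for some polynomial $c$ over $K$ in the indeterminates, and
\item $c$ remains nonzero when, for each block $B$, all indeterminates on the links of $B$ are replaced by a single indeterminate $t_B$.
\end{enumerate}
We say that $H$ is \emph{rigid} if it has a certificate.
\end{definition}

A one-vertex hypergraph is rigid. A certificate remains valid if more vertices are designated as fresh. Note also that $c$ has degree at most one in the indeterminate of each link.

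\begin{lemma}\label{collapsible}
A rigid graph is collapsible.
\end{lemma}

\begin{proof}
Here the links are edges of the graph. Give the indeterminates values in $K$ for which $c\neq0$. Multiply the identity in Definition~\ref{certificate} by the product of $g_ug_v$ over all links $uv$. This does not change $\tau_V$, so
\[ \prod_{e=uv}\bigl(t_e+t_e\,g_ug_v+x_{uv}\,g_ug_v\bigr)=c\,\tau_V. \]
The left side is a linear combination of terms
\[ \prod_{uv\in A}x_{uv}\prod_{uv\in F}g_ug_v, \]
where $A\subseteq F$ are sets of edges. Fix a vertex $r$ and a set $T$ of even size. By~\eqref{tau}, one of these terms contains the monomial $\prod_{u\ne r}x_u\prod_{u\in T}g_u$. For this term, $T$ is the set of odd-degree vertices of $F$, and $|A|=|V|-1$. The set $A$ contains no cycle, since the product of the $x_{uv}$ around a cycle is zero. So $F$ contains a spanning tree.
\end{proof}

The next lemma is essentially Whiteley's theorem on parallel drawings~\cite{Whiteley}. Since we need it in characteristic two, we give a proof. The step in which two blocks are merged is also familiar from the proofs of the GM-MDS theorem~\cite{Lovett,YH}.

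\begin{lemma}\label{dense}
If $\rho(H/\mathcal P)\le0$ for every partition $\mathcal P$ of $V$, then $H$ is rigid.
\end{lemma}

\begin{proof}
Take an indeterminate $t_B$ for each block. Over the field generated by $K$ and these indeterminates, consider the following linear system in unknowns $(a_v,b_v)_{v\in V}$:
\begin{equation}\label{system}
a_u+t_Bb_u=a_v+t_Bb_v\qquad\text{for every block $B$ and all $u,v\in B$.}
\end{equation}
We claim that in every solution, $(a_v,b_v)$ is independent of $v$. We prove this for blocks of arbitrary size at least two, by induction on the number of vertices plus the number of blocks. The claim is clear if $|V|\le2$, since in the case $|V|=2$ there are at least two blocks.

Suppose first that some proper subset $Y$ has $|Y|\ge2$ and $\rho(Y)\le0$, and choose $Y$ minimal. By~\eqref{additive}, the induction hypothesis applies to $H[Y]$, so every solution is constant on $Y$. It also applies to $H/Y$, so every solution is constant on $V$.

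Otherwise, every proper subset of size at least two has positive deficiency. In particular, no two blocks share two vertices. As $\rho(H)\le0$, the blocks are not pairwise disjoint, so some $B$ and $B'$ share exactly one vertex. Replace them by $B\cup B'$. This preserves $\rho(H)$ and lowers every other deficiency by at most one. All proper subsets still have nonnegative deficiency, so by~\eqref{additive} we may apply induction. The new system is equivalent to~\eqref{system} with $t_B=t_{B'}$. Since specialization cannot increase rank, the claim follows.

Thus~\eqref{system} has rank $2(|V|-1)$. Choose that many independent equations, and use the corresponding pairs as links, none of them pinned. Within each block they form a forest. Fix $r\in V$. We have
\[ x_{uv}=x_{ur}+x_{vr},\qquad y_{uv}=y_{ur}+y_{vr}+y_{ur}y_{vr}. \]
So each $L(e,t_e)$ is a polynomial without constant term in the $2(|V|-1)$ square-zero elements $x_{ur},y_{ur}$ with $u\ne r$. The product over all links is therefore $c\,\tau_V$, where $c$ is the determinant of the linear parts. The second condition of Definition~\ref{certificate} holds by our choice of equations.
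\end{proof}

\begin{lemma}\label{glue}
If $H[Y]$ and $H/Y$ are rigid, then $H$ is rigid.
\end{lemma}

\begin{proof}
Take certificates with polynomials $c_1$ and $c_2$. Whenever a link of $H/Y$ in a block $B$ has the contracted vertex as an end, replace that end by a vertex of $B\cap Y$. Together with the links of $H[Y]$, this gives a forest in each block of $H$, and every pinned link still has a fresh end. The links of $H[Y]$ contribute $c_1\tau_Y$. We may therefore identify the vertices of $Y$ in the remaining factors, and the entire product is $c_1c_2\tau_V$. After the indeterminates within each block are identified, $c_1c_2$ is a product of two nonzero polynomials.
\end{proof}

\subsection{Removing Short Paths}

Lemma~\ref{dense} can only be used when the deficiency is at most zero. We now describe an operation which lowers the deficiency by one, at the price of some fresh vertices.

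Suppose that no two blocks of $H$ share two vertices. For a fresh vertex $u$, let $N(u)$ be its set of neighbours. Let $v$ be fresh, and let $U$ consist of either one fresh neighbour of $v$ or two nonadjacent fresh neighbours of $v$. Then $X=U\cup\{v\}$ induces a path. For $u\in X$ put $B_u=N(u)\setminus X$, and assume that
\[ 1\le|B_v|\le|U|,\qquad 1\le |B_u|\le3\quad\text{for }u\in U. \]
To \emph{remove} $X$, we delete its vertices and their incident edges, and we add each $B_u$ of size at least two as a new block. The vertices of the new blocks cease to be fresh. We are also free to take this designation away from other vertices.

\begin{lemma}\label{removal}
If $H'$ is obtained from $H$ by removing $X$, and $H'$ is rigid, then $H$ is rigid.
\end{lemma}

\begin{proof}
Let $V'=V\setminus X$ and take a certificate of $H'$ with polynomial $c$. No link in a new block is pinned. For each $u\in X$ we have $|B_u|\le3$, so we may choose $a_u\in B_u$ which is an end of every link of that block. (If $|B_u|=1$, there are no such links.)

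Let $\bar c\ne0$ be obtained from $c$ by identifying the indeterminates within each block, and write $t_u$ for the indeterminate of $B_u$. If $|B_u|=1$, then $t_u$ does not occur in $\bar c$. The degree of $\bar c$ in $t_v$ is at most $|B_v|-1<|U|$. Hence there is a vertex $p\in U$ for which $\bar c$ remains nonzero after setting $t_v=t_p$. Since $K$ is infinite, we may choose nonzero $\lambda_u\in K$ for $u\in X$ so that
\begin{itemize}
\item $\lambda_v=\lambda_p$, while $\lambda_q\ne\lambda_v$ for $q\in U\setminus\{p\}$, and
\item $\bar c$ remains nonzero after setting $t_u=\lambda_u$ for all $u\in X$.
\end{itemize}

We construct a certificate of $H$. Keep the links in the old blocks, together with their parameters. For each $u\in X$, use the edge $ua_u$ as a link, and replace each link $a_ub$ of $B_u$ by the edge $ub$. Pin all of these at $\lambda_u$. Finally, use each edge $vq$ with $q\in U$ as a link, pinned at $\lambda_v$.

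To compute the product, write $\eta_u=y_{ua_u}$, so that $g_u=(1+\eta_u)g_{a_u}$. The links $ua_u$ contribute
\[ P=\prod_{u\in X}\bigl(x_{ua_u}+\lambda_u\eta_u\bigr). \]
Each factor of $P$ has square zero, so in all other factors we may substitute $x_{a_u}+\lambda_u\eta_u$ for $x_u$. This turns $L(ub,\lambda_u)$ into
\[ x_{a_ub}+\lambda_u\eta_u+\lambda_u\bigl(1+(1+\eta_u)g_{a_u}g_b\bigr)
=L\bigl(a_ub,\ \lambda_u(1+\eta_u)\bigr). \]
The certificate of $H'$ is a polynomial identity. Consequently, the links $ub$ and the links in the old blocks together contribute $c^*\tau_{V'}$, where $c^*$ is obtained from $c$ by substituting $\lambda_u(1+\eta_u)$ for each indeterminate of $B_u$.

Because of the factor $\tau_{V'}$, we may now identify all of the vertices $a_u$. For $q\in U$, this turns $L(vq,\lambda_v)$ into
\[ \lambda_v\eta_v+\lambda_q\eta_q+\lambda_v(\eta_v+\eta_q+\eta_v\eta_q)
=(\lambda_v+\lambda_q+\lambda_v\eta_v)\,\eta_q. \]
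For $q=p$ this equals $\lambda_v\eta_v\eta_p$. So the links inside $X$ contribute $\mu\prod_{u\in X}\eta_u$, where
\[ \mu=\lambda_v\prod_{q\in U\setminus\{p\}}(\lambda_v+\lambda_q)\ne0. \]
As $\eta_u^2=0$, we may then set every $\eta_u$ to zero in both $P$ and $c^*$. Let $c_0$ be the polynomial obtained from $c^*$ in this way. The product over all links is
\[ \mu\,c_0\,\tau_{V'}\prod_{u\in X}x_{ua_u}y_{ua_u}=\mu\,c_0\,\tau_V. \]
Our choice of the $\lambda_u$ gives the second condition of Definition~\ref{certificate}.
\end{proof}

We will also need to know how a removal affects the deficiency of each subset. For a nonempty set $Y\subseteq V\setminus X$, let $X_Y=\{u\in X: B_u\cap Y\ne\emptyset\}$, and let $\kappa(Y)$ be the number of components of the graph induced by $X_Y$.

\begin{observation}\label{count}
We have $\rho_{H'}(Y)=\rho_H(Y\cup X_Y)-\kappa(Y)$. Furthermore, $\kappa(Y)\le1$ unless $|U|=2$ and $X_Y=U$. In particular, $\rho(H')=\rho(H)-1$.
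\end{observation}

\begin{proof}
Let $j=\sum_{u\in X_Y}|B_u\cap Y|$, and let $e$ be the number of edges inside $X_Y$. Then $\rho_{H'}(Y)=\rho_H(Y)+|X_Y|-j$, while $\rho_H(Y\cup X_Y)=\rho_H(Y)+2|X_Y|-j-e$. The difference is $|X_Y|-e=\kappa(Y)$.
\end{proof}

\section{Setup}

We now formulate the inductive statement behind Theorem~\ref{main2} and show that it implies the theorem. We then begin to study a smallest counterexample to it.

\subsection{Framework}

As in the potential method of Kostochka and Yancey~\cite{KY}, we will contract a subset whenever it is too dense for a local reduction to be safe. Each contracted vertex is given a weight, which bounds the number of blocks that can meet it.

Define the \emph{degree} of a vertex $v$ of a hypergraph to be $\deg(v)=\sum_{B\ni v}(|B|-1)$. A \emph{weighted hypergraph} is a hypergraph with a function $w:V\to\mathbb Z_{\ge0}$ such that
\begin{itemize}
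\item $\deg(v)\le 4+w(v)$ for every vertex $v$, and
\item the fresh vertices are precisely the vertices of weight zero.
\end{itemize}
Let
\[ f(0)=1,\qquad f(t)=1+6t\log(2t)\quad\text{for }t\ge1. \]
The increments $f(t+1)-f(t)$, for $t=0,1,2,\dots$, are nondecreasing and are all at least~$6$. For a nonempty set $Y\subseteq V$, write $w(Y)=\sum_{v\in Y}w(v)$, and define the \emph{mass} and the \emph{load} of $Y$ by
\[ m(Y)=\sum_{v\in Y}f(w(v)),\qquad W(Y)=w(Y)+9\rho(Y). \]
A fresh vertex has mass one. We say that $Y$ is
\begin{itemize}
\item \emph{light} if $\rho(Y)\ge0$ and $m(Y)\le f(W(Y))$, and
\item \emph{lean} if $\rho(Y)\ge1$ and $m(Y)\le f(W(Y)-9)+1$.
\end{itemize}
These two definitions make sense for any nonnegative integer weights, whether or not the degree bound holds.

\begin{observation}\label{raise}
Singletons and lean sets are light. Raising weights keeps light sets light and lean sets lean.
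\end{observation}

\begin{proof}
The first statement is immediate. For the second, raise the weight of some $v\in Y$ by one. If $Y$ is light then $w(v)\le W(Y)$, and if $Y$ is lean then $w(v)\le W(Y)-9$. Since the increments of $f$ are nondecreasing, the right side of the relevant inequality grows by at least as much as $m(Y)$.
\end{proof}

\begin{definition}
A weighted hypergraph $H$ is \emph{abundant} if $\rho(Y)\ge0$ for every nonempty $Y\subseteq V$, and every partition $\mathcal P$ with $\rho(H/\mathcal P)\ge1$ satisfies
\begin{equation}\label{abundant}
\sum_{Y\in\mathcal P}f(W(Y))>f(W(V)-9)+1.
\end{equation}
\end{definition}

In practice we verify abundance using the following criterion.

\begin{observation}\label{criterion}
Suppose that $\rho(H)\ge0$, that every nonempty proper subset of $V$ is light, and that $V$ is not lean. Then $H$ is abundant.
\end{observation}

\begin{proof}
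If $\rho(H/\mathcal P)\ge1$, then $\mathcal P$ has at least two classes, and $\rho(H)\ge1$ by~\eqref{additive}. So the left side of~\eqref{abundant} is at least $m(V)$, which exceeds the right side because $V$ is not lean.
\end{proof}

Here is the statement which we will prove by induction.

\begin{lemma}\label{central}
Every abundant weighted hypergraph is rigid.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main2}]
Make $G$ into a weighted hypergraph by setting $w(v)=\max\{0,\deg(v)-4\}$. Suppose that some set $Y$ with $|Y|\ge2$ is not lean, and choose it minimal. Its nonempty proper subsets are light. If $\rho(Y)\le0$, then $G[Y]$ is rigid by~\eqref{additive} and Lemma~\ref{dense}. Otherwise it is rigid by Observation~\ref{criterion} and Lemma~\ref{central}. Either way, Lemma~\ref{collapsible} contradicts the assumption that $G$ is reduced.

Hence $V=V(G)$ is lean. Summing $4-\deg(v)$ over all vertices gives $D=w(V)+2\rho(V)+4$. So $D\ge6$ and $W(V)\le\frac92D$, and therefore
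\[ |V|\le m(V)\le f(W(V)-9)+1\le f(W(V))-1\le 27D\log(9D). \qedhere \]
\end{proof}

The proof of Lemma~\ref{central} runs as follows. In a smallest counterexample, every proper subset of size at least two is lean. This leaves enough room to remove a short path of fresh vertices whenever one is available. If none is available, then every fresh vertex has two neighbours of positive weight, and at least one of these is not the heaviest vertex. The function $t\log t$ then pays for all of the fresh vertices, just as it does in the usual analysis of merging smaller sets into larger ones.

\subsection{Minimal Counterexample}

Suppose that Lemma~\ref{central} fails. From now until the end of Section~\ref{forbidden}, $H$ denotes an abundant weighted hypergraph which is not rigid, chosen with $|V|$ minimum.

If $\rho(H)=0$, then $H$ is rigid by~\eqref{additive} and Lemma~\ref{dense}. So $\rho(H)\ge1$, and applying~\eqref{abundant} to the partition into singletons gives
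\begin{equation}\label{heavy}
m(V)>f(W(V)-9)+1.
\end{equation}

\subsection{Contraction}

\begin{lemma}\label{norigid}
There is no set $Y\subseteq V$ with $|Y|\ge2$ for which $H[Y]$ is rigid.
\end{lemma}

\begin{proof}
Suppose that there is, and choose $Z\supseteq Y$ with $\rho(Z)$ minimum. Consider a partition $\mathcal P$ of $Z$ in which one class contains $Y$. That class has deficiency at least $\rho(Z)$, and the others have nonnegative deficiency, so $\rho(H[Z]/\mathcal P)\le0$. Hence $H[Z]/Y$ is rigid by Lemma~\ref{dense}, and $H[Z]$ is rigid by Lemma~\ref{glue}.

Form $H/Z$ and give the new vertex weight $W(Z)$. This weight is zero only if all vertices of $Z$ are fresh. A block $B$ with $j\ge1$ vertices in $Z$ contributes $|B|-j$ to the degree of the new vertex, and $|B|-j\le j(|B|-1)-2(j-1)$. So this degree is at most
\[ \sum_{v\in Z}\deg(v)-2\bigl(2|Z|-2-\rho(Z)\bigr)\le4+w(Z)+2\rho(Z)\le4+W(Z). \]
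Thus $H/Z$ is a weighted hypergraph.

Sets disjoint from $Z$ keep their deficiency and their load. For $Z'\supseteq Z$, the image of $Z'$ has deficiency $\rho(Z')-\rho(Z)\ge0$ and load $W(Z')$. It follows that $H/Z$ is abundant, so it is rigid by minimality. Lemma~\ref{glue} now shows that $H$ is rigid, a contradiction.
\end{proof}

\begin{lemma}\label{lean}
The following statements hold.
\begin{enumerate}
\item Every proper subset of $V$ with at least two elements is lean.
\item No two blocks share two vertices.
\item Every fresh vertex has degree at least two.
\end{enumerate}
\end{lemma}

\begin{proof}
If $Y$ is a minimal set violating the first statement, then $H[Y]$ is abundant by Observation~\ref{criterion}. By minimality it is rigid, contrary to Lemma~\ref{norigid}. The second statement follows because every two-element set now has positive deficiency. Finally, let $v$ be fresh with degree at most one. The set $Y=V\setminus\{v\}$ is light and has $W(Y)\le W(V)-9$. So $m(V)=m(Y)+1\le f(W(V)-9)+1$, contrary to~\eqref{heavy}.
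\end{proof}

\subsection{Deletion}

We will remove paths both from $H$ and from its restrictions. In either case, the next lemma takes care of most subsets.

\begin{lemma}\label{stilllight}
Let $Z\subseteq V$, and let $H'$ be obtained from $H[Z]$ by removing a set $X$ and raising some weights. If $Y$ is a nonempty proper subset of $Z\setminus X$ with $\kappa(Y)\le1$, then $Y$ is light in $H'$.
\end{lemma}

\begin{proof}
By Observation~\ref{raise}, we may ignore the change in weights. If $\kappa(Y)=0$, then the deficiency of $Y$ is unchanged, and $Y$ is light in $H$. If $\kappa(Y)=1$, then $Y^+=Y\cup X_Y$ is lean in $H$ by Lemma~\ref{lean}. By Observation~\ref{count}, in $H'$ the set $Y$ has deficiency $\rho(Y^+)-1\ge0$ and load $W(Y^+)-9$. Its mass is at most $m(Y^+)-1\le f(W(Y^+)-9)$.
\end{proof}

\section{Forbidden Configurations}\label{forbidden}

\subsection{Adjacent Fresh Vertices}

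Let $v$ and $p$ be adjacent fresh vertices. We write $w_1$ for the function obtained from $w$ by adding one at each vertex of $N(p)\setminus\{v\}$, and we write $m_1$ and $W_1$ for the corresponding mass and load. Our first lemma says that a set containing $p$ and exactly one other neighbour of $v$ has two units of deficiency to spare.

\begin{lemma}\label{spare}
Let $Y\subseteq V\setminus\{v\}$ contain $p$ and exactly one other neighbour of $v$. Then
\[ \rho(Y)\ge2\qquad\text{and}\qquad m_1(Y)\le f(W_1(Y)-18)+2. \]
\end{lemma}

\begin{proof}
Put $Y'=Y\setminus\{p\}$. If $p$ has no neighbour in $Y$, then $\rho(Y)=\rho(Y')+2$, and the conclusion follows because $Y'$ is light with respect to $w_1$.

Otherwise we may remove $X=\{v,p\}$ from $H[Y\cup\{v\}]$, taking $U=\{p\}$. Indeed, in this restriction $|B_v|=1$ and $1\le|B_p|\le3$. Call the result $H'$, and give its vertex set $Y'$ the weights $w_1$. Each vertex of $B_p$ has lost an edge, gained at most one block, and gained one unit of weight. No other degree has increased. So $H'$ is a weighted hypergraph.

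By Lemma~\ref{stilllight}, all nonempty proper subsets of $Y'$ are light in $H'$. Since $Y$ is lean in $H$, we have $\rho(H')=\rho(Y)-1\ge0$. Also, in $H'$ the set $Y'$ has mass $m_1(Y)-1$ and load $W_1(Y)-9$. So if either conclusion of the lemma fails, then $Y'$ is not lean in $H'$. In that case $H'$ is abundant by Observation~\ref{criterion}, and hence rigid by minimality. But then $H[Y\cup\{v\}]$ is rigid by Lemma~\ref{removal}, contrary to Lemma~\ref{norigid}.
\end{proof}

\begin{lemma}\label{degtwo}
A fresh vertex of degree two has no fresh neighbour.
\end{lemma}

\begin{proof}
Suppose that $v$ is fresh, has degree two, and has a fresh neighbour $p$. Apply Lemma~\ref{spare} to $Y=V\setminus\{v\}$. Here $\rho(Y)=\rho(V)$, so $W_1(Y)\le W(V)+3$. We obtain
\[ m(V)\le m_1(Y)+1\le f(W(V)-15)+3\le f(W(V)-9), \]
which contradicts~\eqref{heavy}.
\end{proof}

\subsection{Paths on Three Fresh Vertices}

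\begin{lemma}\label{nopath}
No fresh vertex has two fresh neighbours.
\end{lemma}

\begin{proof}
Suppose that $v$ is fresh and has fresh neighbours $p$ and $q$. By Lemma~\ref{degtwo}, the degree of $v$ is three or four. Lemma~\ref{spare} gives $\rho(\{p,q\})\ge2$, so $p$ and $q$ are nonadjacent. Both have degree at least two by Lemma~\ref{lean}. We may therefore remove $X=\{v,p,q\}$ from $H$, taking $U=\{p,q\}$.

Let $H'$ be the result. For each $u\in X$ in turn, add one to the weight of every vertex of $B_u$. As in the proof of Lemma~\ref{spare}, this makes $H'$ a weighted hypergraph. Its weights are at least those given by $w_1$, and the total weight has grown by at most $2+3+3=8$. We verify the conditions of Observation~\ref{criterion}.

Let $Y'$ be a nonempty proper subset of $V\setminus X$. If $\kappa(Y')\le1$, then $Y'$ is light by Lemma~\ref{stilllight}. Otherwise $X_{Y'}=\{p,q\}$, so $v$ has no neighbour in $Y'$, and Lemma~\ref{spare} applies to $Y=Y'\cup\{p,q\}$. Together with Observation~\ref{count}, it gives $\rho_{H'}(Y')=\rho(Y)-2\ge0$ and
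\[ m_1(Y')=m_1(Y)-2\le f(W_1(Y)-18)=f\bigl(w_1(Y')+9\rho_{H'}(Y')\bigr). \]
So $Y'$ is light in $H'$ with respect to $w_1$. By Observation~\ref{raise}, it is also light with respect to the actual weights.

For the whole vertex set, we have $\rho(H')=\rho(H)-1\ge0$. Its mass $m'$ is at least $m(V)-3$, and its load $W'$ is at most $W(V)+8-9$. If $\rho(H')\ge1$, then~\eqref{heavy} gives
\[ m'>f(W(V)-9)-2\ge f(W(V)-10)+4>f(W'-9)+1. \]
So the vertex set of $H'$ is not lean. Thus $H'$ is abundant, and hence rigid by minimality. By Lemma~\ref{removal}, $H$ is rigid, a contradiction.
\end{proof}

\subsection{Completing the Proof}

\begin{proof}[Proof of Lemma~\ref{central}]
Let $S$ be the set of vertices of positive weight. By Lemmas~\ref{lean}, \ref{degtwo} and~\ref{nopath}, every fresh vertex has at least two distinct neighbours in $S$. In particular, $S$ is nonempty. Choose $z\in S$ of maximum weight, and put
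\[ a=w(V),\qquad b=a-w(z). \]
Every fresh vertex has a neighbour in $S\setminus\{z\}$, so
\[ |V\setminus S|\le\sum_{u\in S\setminus\{z\}}(4+w(u))\le5b. \]
Also $|S|\le1+b$. Each $u\in S\setminus\{z\}$ has $w(u)\le a/2$, and so $\log(2w(u))\le\log(2a)-1$. Combining these estimates gives
\begin{align*}
m(V)&=|V\setminus S|+|S|+6\sum_{u\in S}w(u)\log(2w(u))\\
&\le 5b+(1+b)+6a\log(2a)-6b\\
&=f(a).
\end{align*}
Since $\rho(H)\ge1$, we have $a\le W(V)-9$. This contradicts~\eqref{heavy} and finishes the proof.
\end{proof}

\section{Future Work}

The logarithm is needed only in the last estimate, where it pays for fresh vertices lying between two vertices of large weight. We expect that it can be removed.

\begin{conjecture}
There is a constant $C$ such that every reduced graph $G$ with at least two vertices satisfies $|V(G)|\le C\,D(G)$.
\end{conjecture}

Our weights give no advantage when many vertices of degree three are balanced by vertices of large degree. Handling this situation would give a much fuller answer to the density question of Dvo\v{r}\'ak and Mohar.

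\begin{problem}
Is there an $\varepsilon>0$ such that every reduced graph with $n$ vertices and minimum degree at least three has at most $(2-\varepsilon)n$ edges?
\end{problem}

Some condition on the minimum degree is needed, since $K_{2,t}$ is reduced for every $t$. A positive answer with a sufficiently large $\varepsilon$ would imply the conjecture of Chen and Lai~\cite{ChenLai} that every 3-edge-connected, essentially 6-edge-connected graph is collapsible.

\end{document}
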